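# The gauge group of an almost-commutative manifold over an arbitrary base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boeijink and van den Dungen proved that a principal almost-commutative manifold describes the gauge theory of its principal bundle, provided that the base 4-manifold is simply connected and the finite algebra is complex. We remove both restrictions. For every closed oriented 4-manifold, every real or complex finite spectral triple and every principal bundle, we compute the quotient of the classical gauge group by the gauge group of the spectral triple. This gives a necessary and sufficient condition for the conclusion of their theorem. For the Standard Model the quotient is $(\mathbb Z/2)^{b_1(M)}$. In every dimension we determine when the two groups agree for all bundles. Finally, we give an algebraic formula that always recovers the full classical gauge group from the spectral triple.

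## 1. Setting and results

### 1.1 Setting

Let $M$ be a closed connected smooth manifold. Let $F=(A,H,J)$ be a finite real spectral triple. Its Dirac operator plays no role in the gauge group. We allow $A$ to be any finite sum of *blocks* $M_n(\mathbb R)$, $M_n(\mathbb C)$, $M_n(\mathbb H)$, represented faithfully and unitally on $H$. We call $F$ *complex* if $A$ is a complex algebra represented complex-linearly, as in [BD].

For an operator $a$, write $a'=JaJ^{-1}$. Thus $a''=a$, and $[a,b']=0$ for $a,b\in A$. Put
$$U=U(A),\qquad \rho(u)=uu',\qquad G=\rho(U),\qquad A_J=\{a\in A: a'=a^*\}.$$
The kernel of $\rho$ is $U(A_J)$. Since $A_J$ is a central unital $*$-subalgebra, it is a sum of copies of $\mathbb R$ and $\mathbb C$. Its minimal projections $p_c$ split $A$ into *components* $A_c=p_cA$, and
$$G=\prod_c G_c,\qquad G_c=U(A_c)/Z_c,\qquad Z_c=U(p_cA_J)=\{\pm1\}\ \text{ or }\ U(1).$$
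If $Z_c=U(1)$, all blocks of $A_c$ are complex, and we identify them with matrix algebras so that $Z_c$ acts by scalars. In this case let $d_c$ be the greatest common divisor of their sizes. If $F$ is complex, every $Z_c$ is $U(1)$.

A principal $G$-bundle $P\to M$ gives an algebra bundle $B=P\times_GA$ acting on $E=P\times_GH$. Put $\mathcal B=\Gamma^\infty(B)$. The triple $(\mathcal B,\Gamma^\infty(E),J)$ is called a *principal module*.

Suppose that $M$ is a Riemannian spin 4-manifold and $F$ is even. A connection $\nabla$ on $P$ and a mass matrix $D_I$ in the sense of [BD, Definition 6.1] then give the *principal almost-commutative manifold*
$$T_P=\big(\mathcal B,\ L^2(E\otimes S),\ D=D^\nabla+D_I\otimes\gamma_5,\ J,\ \gamma\big),$$
where $D^\nabla$ is the twisted Dirac operator. It is a real even spectral triple by [BD, Proposition 3.5], whose proof does not use a complex structure on $A$.

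The gauge group of this spectral triple is a subgroup of the classical one:
$$\mathcal G_{\rm in}(P)=\{uu':u\in U(\mathcal B)\}\ \subseteq\ \mathcal G(P)=\Gamma^\infty(\operatorname{Ad}P).$$
Both groups are defined in every dimension. We always compare them through this inclusion.

### 1.2 Previous results

Boeijink and van den Dungen proved that $\mathcal G_{\rm in}(P)=\mathcal G(P)$ if $F$ is complex and $M$ is simply connected [BD, Theorem 4.12]. They deduced their main theorem [BD, Theorem 6.14]: under these hypotheses, $T_P$ describes a classical gauge theory with gauge group $\mathcal G_{\rm in}(P)$. They also showed that equality always holds for electrodynamics and can fail over $SO(3)$. They left real algebras, and hence the Standard Model, for future work.

Van Suijlekom [vS] extended their lifting theorem to $C^*$-bundles, again over a simply connected base. I know of no previous general result that weakens this hypothesis.

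The obstruction class used below is classical for automorphisms of Azumaya algebras and continuous-trace algebras [RZ, PR]. The problem is to determine which classes occur. For one complex block and a bundle that lifts to $U(n)$, the four-dimensional answer follows from Chern classes. The case $G=SO(3)$ is familiar from Donaldson theory. Duncan [Du] studies components of $PU(n)$ gauge groups in dimension at most three.

### 1.3 New results

To a block $i$ of a component $A_c$ attach a finite abelian group $K_i$:

| $Z_c$ | block | $K_i$ |
|---|---|---|
| $U(1)$ | $M_n(\mathbb C)$ | $H^2(M;\mathbb Z)[n]=\{x:nx=0\}$ |
| $\{\pm1\}$ | $M_n(\mathbb R)$, $n$ odd | $0\subseteq H^1(M;\mathbb Z/2)$ |
| $\{\pm1\}$ | $M_n(\mathbb C)$, $n$ odd | image of $H^1(M;\mathbb Z)\to H^1(M;\mathbb Z/2)$ |
| $\{\pm1\}$ | any other block | $H^1(M;\mathbb Z/2)$ |

Set
$$K_c=\bigcap_{i\in c}K_i,\qquad K_F(M)=\bigoplus_cK_c .$$
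For complex $F$ this is $\bigoplus_cH^2(M;\mathbb Z)[d_c]$.

**Theorem A (any dimension).** *There is a homomorphism $\delta_P:\mathcal G(P)\to K_F(M)$ with kernel $\mathcal G_{\rm in}(P)$. Every element of $K_F(M)$ lies in the image of $\delta_P$ for some $P$. Hence $\mathcal G_{\rm in}(P)=\mathcal G(P)$ for all $P$ if and only if $K_F(M)=0$.*

In dimension four we compute the image for each individual $P$. Blocks $M_n(\mathbb R)$ with $n$ even require some characteristic classes. Such a block $i$ gives a bundle $P_i$ with group $O(n)/\{\pm1\}$, induced from $P$. Define:

- $s\in H^1(M;\mathbb Z/2)$, its determinant class;
- $w\in H^2(M;\mathbb Z/2)$, the obstruction to lifting it to $O(n)$;
- $\beta_s:H^1(M;\mathbb Z/2)\to H^2(M;\mathbb Z_s)$, the Bockstein map, where the subscript denotes coefficients twisted by $s$;
- for $n=2$, the Euler class $e\in H^2(M;\mathbb Z_s)$ of the circle bundle of orthogonal elements of determinant $-1$ in this block of $B$;
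- for $n=4$, the Chern–Weil class $e\in H^4(M;\mathbb R_s)$ of the Pfaffian.

Put $q(x)=sx+\frac n2x^2\in H^2(M;\mathbb Z/2)$, and define a subgroup of $H^1(M;\mathbb Z/2)$ by
$$
\Delta_i=\begin{cases}
\{x:\beta_s(x)\in\{0,e\}\}&\text{if } n=2,\\
\{x:q(x)=0\}&\text{if } n=4\text{ and }e\ne0,\\
\{x:q(x)\in\{0,w\}\}&\text{otherwise.}
\end{cases}
$$
For all other blocks put $\Delta_i=K_i$.

**Theorem B (main theorem).** *Let $M$ be a closed connected oriented 4-manifold. For every $F$ and every $P$, the map $\delta_P$ induces an isomorphism*
$$\mathcal G(P)/\mathcal G_{\rm in}(P)\ \cong\ \bigoplus_c\ \bigcap_{i\in c}\Delta_i .$$
*If $A$ has no block $M_{2m}(\mathbb R)$, this group is $K_F(M)$, independently of $P$. In particular, for complex $F$,*
$$\mathcal G(P)/\mathcal G_{\rm in}(P)\ \cong\ \bigoplus_cH^2(M;\mathbb Z)[d_c].$$

The missing gauge transformations can still be recovered algebraically. For a real spectral triple $(\mathcal B,\mathcal H,D,J)$ define
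$$\widehat{\mathcal G}=\Big\{g=\sum_{k=1}^r a_ka_k'\ :\ r\ge1,\ a_k\in\mathcal B,\ \sum_k a_ka_k^*=\sum_k a_k^*a_k=1,\ g\text{ unitary}\Big\}.$$
The usual gauge group is the case $r=1$. The definition does not involve $D$, so it applies to a principal module in any dimension, with $\mathcal H=L^2(E)$. The normalisation is modelled on the perturbation semigroup of [CCS]. A different enlargement of the gauge group, based on a factorisation in $KK$-theory, appears in [BMS].

For a self-adjoint one-form $\omega=\sum_j b_j[D,c_j]$, write $D_\omega=D+\omega+\varepsilon'\omega'$, where $JD=\varepsilon'DJ$.

**Theorem C (no topological hypothesis).**

1. *For every real spectral triple, $\widehat{\mathcal G}$ is a group. Its elements commute with $J$ and with the grading, if present, and*
$$gD_\omega g^*=D_{\omega^g},\qquad \omega^g=\sum_k a_k\omega a_k^*+\sum_k a_k[D,a_k^*].$$
2. *For every $M$, $F$ and $P$, we have $\widehat{\mathcal G}=\mathcal G(P)$.*
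3. *Over every closed connected Riemannian spin 4-manifold, $T_P$ describes the classical gauge theory of $P$ with gauge group $\widehat{\mathcal G}$. That is, $\widehat{\mathcal G}=\mathcal G(P)$, the gauge fields given by inner fluctuations are exactly the connections on $P$, and the action is invariant under $\widehat{\mathcal G}$.*

Section 5 gives explicit criteria, treats the Standard Model, and shows that the hypotheses of Theorem B are needed.

We use standard obstruction theory [St], and the fact that continuous sections of a smooth fibre bundle can be smoothed. We also use the following classical facts. A compact simply connected simple Lie group is 2-connected and has $\pi_3=\mathbb Z$. If $\kappa$ is its Killing form and $\theta$ its Maurer–Cartan form, then $\kappa(\theta,[\theta,\theta])$ has nonzero integral on a generator of $\pi_3$.

## 2. The obstruction: proof of Theorem A

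The bundle $P$ and both gauge groups split as products over the components. In Sections 2 and 3 we therefore assume that there is one component, and write $Z=Z_c$.

Let $U_i$ be the unitary group of block $i$, so that $U=\prod_i U_i$. Using the conjugation action, form the group bundles $\mathbf U=P\times_GU$ and $\mathbf U_i=P\times_GU_i$. Principal $Z$-bundles $L$ are classified by a class $[L]$, which lies in $H^2(M;\mathbb Z)$ if $Z=U(1)$ and in $H^1(M;\mathbb Z/2)$ if $Z=\{\pm1\}$.

The map $\rho:\mathbf U\to\operatorname{Ad}P$ is a principal $Z$-bundle. For $g\in\mathcal G(P)$ let $L_g=\rho^{-1}(g(M))$, and put
$$\delta_P(g)=[L_g].$$
Multiplication $L_g\times_ML_h\to L_{gh}$ is $Z$-equivariant in each variable, so $\delta_P$ is a homomorphism. A section of $L_g$ is a unitary $u\in\mathcal B$ with $uu'=g$. Hence $\ker\delta_P=\mathcal G_{\rm in}(P)$.

For a principal $Z$-bundle $L$, let $Y_i(L)$ be the bundle whose fibre at $m$ consists of the $Z$-equivariant maps $L_m\to(\mathbf U_i)_m$. Its typical fibre is $U_i$. On a good cover its transition maps are
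$$u\longmapsto z_{\alpha\beta}\,v_{\alpha\beta}\,u\,v_{\alpha\beta}^{-1}.\tag{1}$$
Here $\ell_\alpha=z_{\alpha\beta}\ell_\beta$ for local sections $\ell_\alpha$ of $L$. The $v_{\alpha\beta}$ are lifts to $U$ of the transition functions of $P$, acting through their $i$-th coordinates.

**Lemma 1.** *The class $[L]$ is in the image of $\delta_P$ if and only if every $Y_i(L)$ has a section.*

*Proof.* If $L\cong L_g$, the inclusion $L_g\subset\mathbf U$ gives the sections. Conversely, sections of all the $Y_i(L)$ combine into an equivariant bundle map $f:L\to\mathbf U$. Then $\rho\circ f$ is constant on fibres, so it defines some $g\in\mathcal G(P)$, and $f:L\to L_g$ is an isomorphism. ∎

For a real or complex block of size $n$, the determinant maps $Y_i(L)$ onto a bundle $\Lambda_i(L)$. This bundle has fibre $\{\pm1\}$ or $U(1)$ respectively, and transition functions $z_{\alpha\beta}^n$.

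**Lemma 2.** *The bundle $\Lambda_i(L)$ has a section if and only if $[L]\in K_i$.*

*Proof.* If $Z=U(1)$, a section exists exactly when $n[L]=0$. Let $Z=\{\pm1\}$. For even $n$ the bundle is trivial. For an odd real block it is $L$.

For an odd complex block, a section is an equivariant map $L\to U(1)$. This exists exactly when $L$ is a pullback of the connected double cover of the circle. Equivalently, $[L]$ is the reduction of an integral class. ∎

The two lemmas show that $\operatorname{im}\delta_P\subseteq K_c$. It remains to realise a given class $[L]\in K_c$ on some bundle $P$.

Suppose that $z_{\alpha\beta}=\zeta^{m_{\alpha\beta}}$, where $\zeta=e^{2\pi i/d}\in Z$ and $m$ is a cocycle modulo $d$. Suppose also that $u_0,v_0\in U$ satisfy
$$v_0^d\in Z,\qquad v_0u_0v_0^{-1}=\zeta^{-1}u_0.\tag{2}$$
Define $P$ by the cocycle $\rho(v_0)^{m_{\alpha\beta}}$. By (1), the constant $u_0$ gives a section of every $Y_i(L)$, so $[L]$ is realised. We now consider four cases.

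- **$Z=U(1)$.** Take $d=d_c$. Since $d[L]=0$, the structure group of $L$ reduces to the $d$-th roots of unity. Take clock and shift matrices in $U(d)$ satisfying (2), and embed them block-diagonally in every $U_i$.

- **$Z=\{\pm1\}$, with no odd real or odd complex block.** Take $d=2$. In real and complex blocks use $v_0=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$ and $u_0=\begin{pmatrix}1&0\\0&-1\end{pmatrix}$. In quaternionic blocks use the quaternions $\mathbf i$ and $\mathbf j$. Then (2) holds.

- **$Z=\{\pm1\}$, with an odd complex block and no odd real block.** Now $-1$ is in the identity component of $U$, so there is a smooth loop $\ell:S^1\to G$ whose lift to $U$ is not closed. Let $f:M\to S^1$ represent an integral lift of $[L]$. On the trivial bundle, $\delta_P(\ell\circ f)=[L]$.

- **There is an odd real block.** Then $K_c=0$.

This proves Theorem A. ∎

## 3. Dimension four: proof of Theorem B

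Fix a block $i$ and a principal $Z$-bundle $L$. By Lemma 1, we must prove that
$$Y_i(L)\text{ has a section}\iff[L]\in\Delta_i.\tag{3}$$

Let $\mathbb D\subset M$ be a closed 4-ball and put $M_0=M\setminus\operatorname{int}\mathbb D$. The manifold $M_0$ has the homotopy type of a complex of dimension at most three. Hence every bundle over $M_0$ with 2-connected fibre has a section. We first study the extension of such sections across $\mathbb D$.

### 3.1 The top cell

Put $G_i=U_i/Z$, and let $P_i$ be the $G_i$-bundle induced from $P$. Trivialise $P$ and $L$ near $\mathbb D$.

Let $u$ be a smooth section of $Y_i(L)$ over $M_0$. It maps $\partial\mathbb D$ into one connected component $\Phi$ of $U_i$, and so defines a class $o(u)\in\pi_3(\Phi)$. The section extends over $M$ if and only if $o(u)=0$. Dividing by $Z$, it also defines a gauge transformation $g$ of $P_i|_{M_0}$.

For an $\operatorname{ad}$-invariant symmetric bilinear form $b$ on the Lie algebra $\mathfrak g_i$, let
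$$\lambda_b:\pi_3(\Phi)\to\mathbb R$$
be projection to $G_i$ followed by integration of the closed left-invariant form $b(\theta,[\theta,\theta])$. The projection is an isomorphism on $\pi_3$, because $\pi_3(Z)=\pi_2(Z)=0$.

**Lemma 3.** *Let $b$ be a symmetric bilinear form on $\operatorname{ad}P_i$ that is locally constant and $\operatorname{ad}$-invariant in trivialisations of $P_i$. Suppose that $\operatorname{Ad}_g$ multiplies $b$ by a sign $\sigma$. Then, for the curvature $R$ of any connection on $P_i$,*
$$\lambda_b(o(u))=6(\sigma-1)\int_Mb(R,R).$$

*Proof.* By Chern–Weil theory the right side does not depend on the connection. Choose a connection $\nabla$ that is trivial near $\mathbb D$. On $M_0$ put $\eta=g^*\nabla-\nabla$, and let $R_t$ be the curvature of $\nabla+t\eta$. Since $R_1=\operatorname{Ad}_{g^{-1}}R$, the transgression formula [CS] gives
$$(\sigma-1)\,b(R,R)=d\Theta,\qquad \Theta=2\int_0^1b(\eta,R_t)\,dt .$$
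Near $\partial\mathbb D$ we have $\eta=g^{-1}dg$ and $R_t=\frac12(t^2-t)[\eta,\eta]$. Thus $\Theta=-\frac16b(\eta,[\eta,\eta])$ there. Now apply Stokes' theorem, using $\partial M_0=-\partial\mathbb D$ and $R|_{\mathbb D}=0$. ∎

The Killing form $\kappa$ satisfies the hypothesis with $\sigma=1$. Therefore
$$\lambda_\kappa(o(u))=0.\tag{4}$$
Suppose that $U_i$ is $U(n)$, $Sp(n)$, or $O(n)$ with $n\ge5$. Then $\mathfrak g_i$ has at most one nonabelian simple ideal, so $\lambda_\kappa$ is injective. In these cases *every* section over $M_0$ extends over $M$.

### 3.2 Complex, quaternionic and odd real blocks

The forward implication in (3) follows from Lemma 2, and is vacuous for quaternionic blocks. Conversely, let $[L]\in K_i$.

For an odd real block, $L$ is trivial and the identity gives a section.

For a quaternionic block, the fibre $Sp(n)$ is 2-connected. So there is a section over $M_0$, and it extends by §3.1.

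For a complex block, choose a section of $\Lambda_i(L)$. Its preimage in $Y_i(L)$ is a bundle with 2-connected fibre $SU(n)$. Again there is a section over $M_0$, and it extends by §3.1.

### 3.3 Even real blocks with $n\ge4$

Put $x=[L]$. The transition maps (1) preserve determinants. Hence $Y_i(L)=Y^0\sqcup Y^1$, where $Y^\epsilon$ consists of the elements of determinant $(-1)^\epsilon$. Since $M$ is connected, any section lies in one of these two bundles.

Order the good cover. For $\alpha<\beta<\gamma$ define cochains with values in $\{0,1\}$ by
$$z_{\alpha\beta}=(-1)^{x_{\alpha\beta}},\qquad \det v_{\alpha\beta}=(-1)^{s_{\alpha\beta}},\qquad v_{\alpha\beta}v_{\beta\gamma}=(-1)^{w_{\alpha\beta\gamma}}v_{\alpha\gamma},$$
where now $v_{\alpha\beta}$ takes values in $O(n)$. They represent $x$, $s$ and $w$.

**Lemma 4.** *If $Y^\epsilon$ has a section over $M$, then $q(x)=\epsilon w$. If $q(x)=\epsilon w$, then $Y^\epsilon$ has a section over $M_0$.*

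*Proof.* Let $\mathrm{Pin}(n)\to O(n)$ be the double cover in the Clifford algebra with $e_j^2=1$. The element $\nu=e_1\cdots e_n$ covers $-1\in O(n)$. Since $n$ is even,
$$\nu^2=(-1)^{n/2},\qquad \nu y=(-1)^\epsilon y\nu\quad\text{for $y$ of parity }\epsilon .$$
Choose lifts $\tilde v_{\alpha\beta}$ to $\mathrm{Pin}(n)$. On the component of parity $\epsilon$, the transition map (1) lifts to
$$\tau_{\alpha\beta}(y)=\nu^{x_{\alpha\beta}}\,\tilde v_{\alpha\beta}\,y\,\tilde v_{\alpha\beta}^{-1}.$$
We have
$$
\begin{aligned}
\tilde v_{\alpha\beta}\,\nu^{x_{\beta\gamma}}&=(-1)^{s_{\alpha\beta}x_{\beta\gamma}}\,\nu^{x_{\beta\gamma}}\,\tilde v_{\alpha\beta},\\
\nu^{x_{\alpha\beta}}\nu^{x_{\beta\gamma}}&=(-1)^{\frac n2x_{\alpha\beta}x_{\beta\gamma}}\,\nu^{x_{\alpha\gamma}},\\
\tilde v_{\alpha\beta}\tilde v_{\beta\gamma}&=\pm\nu^{w_{\alpha\beta\gamma}}\,\tilde v_{\alpha\gamma}.
\end{aligned}
$$
The last sign disappears under conjugation. It follows that $\tau_{\alpha\beta}\tau_{\beta\gamma}=(-1)^{k_{\alpha\beta\gamma}}\tau_{\alpha\gamma}$, where
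$$k_{\alpha\beta\gamma}=s_{\alpha\beta}x_{\beta\gamma}+\tfrac n2x_{\alpha\beta}x_{\beta\gamma}+\epsilon w_{\alpha\beta\gamma}.$$
This cocycle represents $q(x)+\epsilon w$.

A section of $Y^\epsilon$ has local lifts $y_\alpha$ with $\tau_{\alpha\beta}(y_\beta)=\pm y_\alpha$. These signs exhibit $k$ as a coboundary.

Conversely, if $k$ is a coboundary, we can change the $\tau_{\alpha\beta}$ by signs so that they satisfy the cocycle condition. They then define a bundle that maps to $Y^\epsilon$ and has fibre diffeomorphic to $\mathrm{Spin}(n)$. This fibre is 2-connected, so there is a section over $M_0$. ∎

For $n\ge6$, Lemma 4 and §3.1 prove (3).

Now let $n=4$. The algebra $\mathfrak{so}(4)$ is the sum of two copies of $\mathfrak{su}(2)$, with Killing forms $\kappa_+$ and $\kappa_-$. We have $\kappa=\kappa_++\kappa_-$, and the polarised Pfaffian is a nonzero multiple of $b=\kappa_+-\kappa_-$. Identify $\pi_3(\Phi)$ with $\mathbb Z^2$ so that
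$$(\lambda_{\kappa_+},\lambda_{\kappa_-})(j,l)=(Cj,Cl)$$
for a constant $C\ne0$.

The map (1) pulls $\theta$ back to $\operatorname{Ad}_{v_{\alpha\beta}}\theta$, and conjugation by an element of determinant $-1$ exchanges $\kappa_+$ and $\kappa_-$. So the local system $\pi_3(\Phi)$ of $Y^\epsilon$ is $\mathbb Z^2$, with the coordinates exchanged along loops on which $s$ is nonzero.

Assume that $q(x)=\epsilon w$, and let $u$ be any section of $Y^\epsilon$ over $M_0$. By (4), $o(u)=(j,-j)$ for some $j$.

*Case $s\neq0$.* By Poincaré duality,
$$H^4(M;\pi_3(\Phi))\cong H_0(M;\pi_3(\Phi))=\mathbb Z^2/\mathbb Z(1,-1).$$
The obstruction cocycle of $u$ is supported on $\mathbb D$, so its class is the image of $o(u)$ in this group. That image is zero. By obstruction theory, $Y^\epsilon$ has a section over $M$. Also $H^4(M;\mathbb R_s)=0$, so $e=0$. This is (3) in this case.

*Case $s=0$.* Reduce $P_i$ to $SO(4)/\{\pm1\}$. Then $b$ defines a form on $\operatorname{ad}P_i$, and Lemma 3 applies with $\sigma=(-1)^\epsilon$:
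$$2Cj=6\big((-1)^\epsilon-1\big)\int_Mb(R,R).$$
For $\epsilon=0$, the section $u$ always extends. For $\epsilon=1$, it extends if and only if $e=0$. Since $u$ was arbitrary, this proves (3).

### 3.4 The block $M_2(\mathbb R)$

Again $Y_i(L)=Y^0\sqcup Y^1$. Let $r(t)$ be rotation through $2\pi t$, and let $f$ be a fixed reflection. Write $v_{\alpha\beta}=r(t_{\alpha\beta})f^{s_{\alpha\beta}}$, and parametrise the fibre of $Y^\epsilon$ by $r(\varphi)f^\epsilon$ with $\varphi\in\mathbb R/\mathbb Z$. Formula (1) becomes
$$\varphi\longmapsto(-1)^{s_{\alpha\beta}}\varphi+2\epsilon\,t_{\alpha\beta}+\tfrac12x_{\alpha\beta}.$$
Thus $Y^\epsilon$ is a torsor under the sheaf of smooth $\mathbb R/\mathbb Z$-valued functions twisted by $s$. By the exponential sequence, such torsors are classified by $H^2(M;\mathbb Z_s)$.

The cocycle $2t_{\alpha\beta}$ defines the circle bundle of reflections, so its class is $e$. The cocycle $\frac12x_{\alpha\beta}$ has class $\beta_s(x)$. Hence $Y^\epsilon$ has a section if and only if $\epsilon e+\beta_s(x)=0$. Since $2\beta_s(x)=0$, this is (3).

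Theorem B is proved. ∎

## 4. Recovering the full gauge group: proof of Theorem C

**Part 1.** If $g,h\in\widehat{\mathcal G}$ are given by families $(a_k)$ and $(b_l)$, then $gh$ is given by $(a_kb_l)$, and $g^*$ by $(a_k^*)$. So $\widehat{\mathcal G}$ is a group. Since $a_k$ commutes with $a_k'$, we have $g'=g$, that is, $g$ commutes with $J$. Both $a_k$ and $a_k'$ commute with the grading and preserve the domain of $D$, so $g$ does too.

Unitarity and the two normalisations give
$$\sum_k(a_k^*g-a_k')^*(a_k^*g-a_k')=g^*g-g^*g-g^*g+1=0 .$$
Hence $a_k^*g=a_k'$ for every $k$. Apply this also to $g^*$, take adjoints, and conjugate by $J$. We obtain
$$a_k^*g=ga_k^*=a_k',\qquad (a_k')^*g=g(a_k')^*=a_k.\tag{5}$$

By the order-zero and first-order conditions, one-forms commute with every $(a_k')^*$. So (5) gives
$$g\omega g^*=\sum_kg(a_k')^*\,\omega\,a_k^*=\sum_ka_k\omega a_k^*$$
and
$$g[D,g^*]=\sum_k g(a_k')^*[D,a_k^*]+\sum_k ga_k^*[D,(a_k')^*]=\omega_0+\varepsilon'\omega_0',$$
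where $\omega_0=\sum_k a_k[D,a_k^*]$. This one-form is self-adjoint because $\sum_k a_ka_k^*=1$. Together with $g\omega'g^*=(g\omega g^*)'$, these identities give $gD_\omega g^*=D_{\omega^g}$.

**Part 2.** Let $g\in\mathcal G(P)$. Choose a finite open cover on which $g=u_ku_k'$ for smooth local unitary sections $u_k$. Choose smooth real functions $\chi_k$ subordinate to the cover, with $\sum_k\chi_k^2=1$. The sections $a_k=\chi_ku_k$ satisfy both normalisations, and $\sum_k a_ka_k'=g$. So $g\in\widehat{\mathcal G}$.

Conversely, an element $g\in\widehat{\mathcal G}$ is a smooth unitary section of $\operatorname{End}E$. It suffices to show that each of its values lies in $\operatorname{Ad}P$. We therefore work in one fibre, identified with $F$.

Put $h_k=a_k^*a_k$. By (5),
$$(a_ka_k^*)'=a_k'(a_k')^*=a_k^*gg^*a_k=h_k .$$
The left side commutes with $A$, so $h_k$ is central. It is thus a nonnegative real scalar on each block, which implies $a_ka_k^*=h_k$. The displayed identity now says that $h_k'=h_k=h_k^*$. Hence $h_k\in A_J$, and
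$$h_k=\sum_ch_{k,c}\,p_c\qquad\text{with }h_{k,c}\ge0 .$$
Since $\sum_kh_k=1$, for each $c$ there is an index $k(c)$ with $h_{k(c),c}>0$. The element
$$u=\sum_ch_{k(c),c}^{-1/2}\,p_c\,a_{k(c)}$$
is a unitary of $A$. From $p_c'=p_c$ and (5) we get $u'=u^*g$. Therefore $g=uu'\in G$.

**Part 3.** Tensoring $E$ with the spinor bundle does not change $\widehat{\mathcal G}$, so Part 2 identifies the gauge group.

The inner fluctuations are computed as in [BD, §6.2]; we check that the computation covers real algebras. With $c$ denoting Clifford multiplication,
$$a[D,b]=-i\,c(a\nabla b)+a[D_I,b]\otimes\gamma_5 .$$
A self-adjoint one-form therefore has the shape $\omega=-i\,c(\alpha)+\phi\otimes\gamma_5$. Here $\alpha$ is a one-form with values in the bundle $\mathfrak u(B)$ of skew-adjoint elements, and $\phi=\phi^*$. Charge conjugation commutes with $\gamma_5$ and with $i\,c(\xi)$ for real covectors $\xi$. Hence
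$$D_\omega=D^{\nabla+\alpha+\alpha'}+(D_I+\phi+\phi')\otimes\gamma_5 .$$
The map $\alpha\mapsto\alpha+\alpha'$ is induced by $d\rho$, which is a surjective vector bundle map $\mathfrak u(B)\to\operatorname{ad}P$. Every $\alpha$ occurs, because it is a finite sum $\sum_j a_j\,df_j$ with real functions $f_j$. So the connections obtained are exactly those on $P$. Conjugation by $g\in\mathcal G(P)$ acts on them in the usual way.

Finally, $g$ is unitary and commutes with $J$ and $\gamma$. By Part 1, the substitution $(\omega,\xi,\psi)\mapsto(\omega^g,g\xi,g\psi)$ preserves the spectral action $\operatorname{Tr}f(D_\omega/\Lambda)$. It also preserves the bilinear form $\langle J\xi,D_\omega\psi\rangle$ that defines the fermionic action. ∎

## 5. Consequences and sharpness

### 5.1 Optimal hypotheses on the base

**Corollary 5.** *Let $M$ have any dimension.*

1. *The equality $\mathcal G_{\rm in}(P)=\mathcal G(P)$ holds for all complex $F$ and all $P$ if and only if $H_1(M;\mathbb Z)$ is torsion-free.*
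2. *It holds for all $F$ and all $P$ if and only if $H_1(M;\mathbb Z)=0$.*

*Proof.* By universal coefficients, $\operatorname{Tors}H^2(M;\mathbb Z)\cong\operatorname{Tors}H_1(M;\mathbb Z)$ and $H^1(M;\mathbb Z/2)=\operatorname{Hom}(H_1(M;\mathbb Z),\mathbb Z/2)$. So Theorem A gives sufficiency.

For necessity, apply Theorem A to $M_n(\mathbb C)$ acting on itself and to $\mathbb H$ acting on $M_2(\mathbb C)$, with $J$ the adjoint map. The corresponding groups $K_F(M)$ are $H^2(M;\mathbb Z)[n]$ and $H^1(M;\mathbb Z/2)$. ∎

For complex $F$, [BD] also define *gauge modules*. In a gauge module every block of $B$ is the endomorphism bundle of a vector bundle. A principal module is a gauge module whenever $P$ lifts to $U$ [BD, Proposition 5.3]. They leave open whether a principal module over a simply connected 4-manifold can fail to be a gauge module. The next result shows that it cannot.

**Corollary 6.** *Let $M$ be a closed connected oriented 4-manifold and let $F$ be complex. The following are equivalent.*

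1. *$\mathcal G_{\rm in}(P)=\mathcal G(P)$ for some $P$.*
2. *$\mathcal G_{\rm in}(P)=\mathcal G(P)$ for every $P$.*
3. *Every $d_c$ is coprime to the order of $\operatorname{Tors}H_1(M;\mathbb Z)$.*
4. *Every principal module over $M$ with fibre $F$ is a gauge module.*

*Proof.* Theorem B gives the equivalence of the first three statements. By Poincaré duality, the third says that $H^3(M;\mathbb Z)[d_c]=0$ for all $c$.

The obstruction to lifting a $G_c$-bundle to $U(A_c)$ is the class in $H^3(M;\mathbb Z)$ of the $U(1)$-valued cocycle $v_{\alpha\beta}v_{\beta\gamma}v_{\alpha\gamma}^{-1}$. It is the Dixmier–Douady class of each block of that component. Taking determinants shows that every block size annihilates it, so $d_c$ does. Hence statement 3 implies statement 4.

Conversely, let $d=d_c$ and $0\ne y\in H^3(M;\mathbb Z)[d]$. Then $y$ is the Bockstein of some $t\in H^2(M;\mathbb Z/d)$. The fibre of $BPU(d)\to K(\mathbb Z/d,2)$ is the 3-connected space $BSU(d)$, so $t$ comes from a $PU(d)$-bundle on $M$ (compare [Wo]).

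Extend its structure group along the block-diagonal map $PU(d)\to G_c\subseteq G$. The blocks of component $c$ then have Dixmier–Douady class $\pm y\neq0$. They are not endomorphism bundles, so statement 4 fails. ∎

For example, the conclusion of the main theorem of [BD] holds for every complex $F$ over $T^4$, over $S^1\times S^3$, and over any product of two closed oriented surfaces. For $PU(N)$ Yang–Mills theory over $L(p,q)\times S^1$, the index of $\mathcal G_{\rm in}(P)$ in $\mathcal G(P)$ is $\gcd(N,p)$, for every $P$.

### 5.2 The Standard Model

**Corollary 7.** *For the Standard Model triple of [CCM], every closed connected oriented 4-manifold $M$ and every $P$,*
$$\mathcal G(P)/\mathcal G_{\rm in}(P)\cong(\mathbb Z/2)^{b_1(M)} .$$

*Proof.* Here $A=\mathbb C\oplus\mathbb H\oplus M_3(\mathbb C)$. Let $a=(\lambda,t,\mu)$ be central, so that $t$ is real. On left-handed leptons and quarks, $a$ acts by $t$, while $(a')^*$ acts by $\lambda$ and $\mu$ respectively. So $a\in A_J$ forces $\lambda=\mu=t$, and $A_J=\mathbb R$.

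There is thus one component. It has an odd complex block and no real block. Theorem B gives $H^1(M;\mathbb Z)\otimes\mathbb Z/2$. ∎

Imposing unimodularity does not change this answer. It replaces $U$ by the connected group
$$U_0=\{(\lambda,q,m):\lambda\det m=1\}\cong Sp(1)\times U(3).$$
This group contains $-1$, and $U_0/\{\pm1\}\cong(U(1)\times SU(2)\times SU(3))/\mathbb Z_6$. Sections 2 and 3 use only the pair $(U,Z)$, so they apply to $(U_0,\{\pm1\})$. For every bundle with this structure group, the unimodular unitaries therefore give a subgroup of index $2^{b_1(M)}$ in the gauge group. On $T^4$ the index is $16$.

### 5.3 Sharpness of Theorem B

Let $A=M_n(\mathbb C)$ and $B=\operatorname{End}V$. A section of $Y(L)$ is then a unitary isomorphism $V\otimes\lambda\to V$, where $\lambda$ is the line bundle associated with $L$. Put $x=c_1(\lambda)$.

**The formula fails in dimension five.** Take $M=L(p,1)\times S^2$ and $n=p\ge2$. Then $K_F(M)=\mathbb Z/p$, and its classes are pulled back from the lens space. For each of them $\lambda^{\oplus p}$ is trivial, because complex bundles on a 3-manifold are classified by rank and $c_1$. So the index is $p$ for trivial $V$.

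Now take $V=\xi\oplus\mathbb C^{p-1}$, where $h=c_1(\xi)$ generates $H^2(S^2;\mathbb Z)$. For $x\neq0$ we have $x^2=0$ and
$$c_2(V\otimes\lambda)-c_2(V)=(p-1)xh\ne0 .$$
So the index is $1$ for this bundle.

**Orientability is needed.** Take $M=\mathbb{RP}^4$, $n=2$ and $V$ trivial. Then $K_F(M)=\mathbb Z/2$. Its generator has $c_2(\lambda\oplus\lambda)=x^2\ne0$, so it is not realised.

**Even real blocks do make the answer depend on $P$.** Take $M=T^4$ and $A=M_6(\mathbb R)$, acting on $M_6(\mathbb C)$. Every $x\in H^1(T^4;\mathbb Z/2)$ has square zero, so the trivial bundle gives index $16$. For the bundle induced by $\ell\oplus\mathbb R^5$, with $\ell$ a nontrivial real line bundle, we have $w=0$ and $s=w_1(\ell)$. Then $\Delta_i=\{x:sx=0\}=\{0,s\}$, and the index is $2$.
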